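# Folding equivariant topological recursion in every genus and for both characters

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alameddine and Hock folded $\mathbb Z_2$-equivariant topological recursion to ordinary topological recursion on rational hyperelliptic curves. We prove folding theorems without the restrictions on the genus, the group or the hyperelliptic involution. For a cyclic group acting on $\mathbb P^1$ with either character, the equivariant correlators are an explicit linear transform of the ordinary correlators of the same curve, and the wave functions agree after a change of base divisor. In arbitrary genus, the sign character obeys a square-root law. For the trivial character, the partition function attached to an equivariant line bundle factorizes like an Artin $L$-function.

## 1. Introduction

Equivariant topological recursion (eq-TR) was introduced by Giacchetto, Kramer and Lewański [GKL]. It runs on a spectral curve with an action of a finite group $G$ that multiplies $y\,dx$ by a character $\beta:G\to\{\pm1\}$. The folding problem is to express it through ordinary topological recursion (TR) on a compact curve.

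**Previous results.**

* Eq-TR is a *local* TR on one disc from each orbit, with a modified bidifferential [GKL]. For $\beta=1$, the recursion commutes with passing to the quotient [BEO, §2.9]; see also [ABDKS2].
* Alameddine and Hock [AH] treat $G=\mathbb Z_2$ on a rational curve with two ramification points and a hyperelliptic involution. They identify $\omega^{\rm eq}_{g,n}$ with $2^{2g-2+n}$ times the correlator of the quotient, and they relate the wave functions and quantum curves. They reach the sign character by using the hyperelliptic involution to turn it into the trivial one. They ask for a folding theorem for general groups and characters, for higher genus, and for a rule giving the fractional shifts of monodromy.
* The $x$–$y$ duality and BKP integrability of eq-TR are studied in [ABDKS3, HLW]. Spin Hurwitz partition functions are known to be square roots of KP tau functions [Le, AS].

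**What is new.** Descent to the quotient for $\beta=1$ is elementary for every group and genus; see (3) below. We go beyond it in two directions. We fold the sign character, whose bidifferential does not descend, in every genus and with no auxiliary symmetry (Theorem 3). We also compare eq-TR with ordinary TR on the *unfolded* curve, where the fractional shifts appear (Theorem 2). On $\mathbb P^1$ both results become closed formulas for correlators and wave functions (Theorem 1). To my knowledge these three theorems are new.

## 2. Definitions and results

### 2.1. The recursion

Let $\Sigma$ be a compact connected Riemann surface of genus $\mathfrak g$. Let $B$ be its Bergman kernel, normalized with respect to a symplectic homology basis, and let $P\subset\Sigma$ be finite. At each $a\in P$ we are given germs $x,y$. The form $dx$ has a simple zero, and $y$ has either a nonzero derivative or a simple pole.

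The recursion uses only the local involution $\sigma$ of $x$ and the $\sigma$-anti-invariant part $\varpi$ of $y\,dx$. We regard $(\sigma,\varpi)$ as the data. With $\omega_{0,2}=B$, the recursion [EO] is

$$
\omega_{g,n+1}(p,I)=\sum_{a\in P}\operatorname*{Res}_{q=a}\frac{\int_{\sigma q}^{q}B(p,\cdot)}{4\varpi(q)}\Big(\omega_{g-1,n+2}(q,\sigma q,I)+\sum{}'\,\omega_{g_1}(q,I_1)\,\omega_{g_2}(\sigma q,I_2)\Big).\tag{1}
$$

The primed sum runs over $g_1+g_2=g$ and $I_1\sqcup I_2=I$, and omits $\omega_{0,1}=y\,dx$.

A *germ* $f$ will mean a collection of holomorphic germs at the points of $P$, taken modulo constants. For $2g-2+n>0$, write $\omega_{g,n}[f_1,\dots,f_n]$ for the iterated sum of residues of $f_1(p_1)\cdots f_n(p_n)\,\omega_{g,n}$ at $P$. Put $\omega_{g,0}=\omega_{g,1}[\int\varpi]/(2-2g)$ for $g\ge2$, and

$$
Z(f)=\exp\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\,\omega_{g,n}[f,\dots,f].
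$$

All series in $\hbar$ are formal. Each coefficient of $Z$ is a polynomial in finitely many Taylor coefficients of $f$. The series $Z$ determines the correlators through the projection property

$$
\omega_{g,n}(p_1,\dots,p_n)=\omega_{g,n}\big[\textstyle\int B(\cdot,p_1),\dots,\int B(\cdot,p_n)\big].\tag{2}
$$

One may think of $Z(f)$ as the partition function of the shifted form $y\,dx+\hbar\,df$.

### 2.2. The equivariant recursion

Let a finite group $G$ act faithfully on $\Sigma$ and freely on $P$. Assume that it commutes with $\sigma$ and that $\gamma^*\varpi=\beta(\gamma)\varpi$. For each subgroup $H\subset\ker\beta$ the data descend to $(\Sigma/H,P/H)$. We write $Z^{\Sigma/H}$ for the resulting ordinary partition function.

Let $B_1$ be a Bergman kernel of $\Sigma/\ker\beta$. If $\beta=1$, let $B^\beta$ be its pullback to $\Sigma$. Otherwise, let $\iota$ be the involution generating $G/\ker\beta$. Choose $A$-cycles with $\iota$-invariant span, so that $B_1$ is $\iota$-invariant, and let $B^\beta$ be the pullback of $B_1(p,q)-B_1(\iota p,q)$. On $\mathbb P^1$ both cases give

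$$B^\beta(p,q)=\sum_{\gamma\in G}\beta(\gamma)B(\gamma p,q).$$

Define $\omega^\beta_{g,n}$ and $Z^\beta$ as in §2.1, using $B^\beta$ and taking residues at one point of each orbit. The argument of $Z^\beta$ is a germ with $\gamma^*f=\beta(\gamma)f$, and (2) holds with $B^\beta$. All points of an orbit give the same residue in (1). Hence the correlators in the normalization of [AH] are

$$\omega^{\rm eq}_{g,n}=|G|^{2g-2+n}\,\omega^\beta_{g,n}.$$

The map $\Sigma\to\Sigma/\ker\beta$ is an isomorphism near each point of $P$, and it identifies every ingredient of (1). By induction, $\omega^\beta_{g,n}$ is the pullback of the correlator for $G/\ker\beta$ acting on $\Sigma/\ker\beta$. In particular, for $\pi:\Sigma\to\Sigma/G$,

$$
\beta=1\quad\Longrightarrow\quad\omega^{\rm eq}_{g,n}=|G|^{2g-2+n}\,\pi^*\omega^{\Sigma/G}_{g,n},\qquad Z^\beta=Z^{\Sigma/G}.\tag{3}
$$

This contains the folding of correlators in [AH]. The same observation reduces every case with $\beta\ne1$ to an involution.

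### 2.3. Rational curves

Let $G=\mathbb Z_N$ act on $\mathbb P^1$ by $z\mapsto e^{2\pi i/N}z$. When $x$ and $y$ are globally defined, put $D_\mu=[z]-\mu[0]-(1-\mu)[\infty]$ and

$$
\psi_\mu(z;\hbar)=\exp\sum_{g\ge0,\,n\ge1}\frac{\hbar^{2g-2+n}}{n!}\int_{D_\mu}\!\cdots\int_{D_\mu}\Big(\omega_{g,n}-\delta_{g,0}\delta_{n,2}\frac{dx_1dx_2}{(x_1-x_2)^2}\Big).
$$

Divergent $z$-independent terms in the two unstable integrals are dropped. Define $\psi^{\rm eq}_\mu$ in the same way from $\omega^{\rm eq}_{g,n}$, with $\omega^{\rm eq}_{0,1}=y\,dx/N$. The wave functions of [AH], based at $\infty$ or $0$, correspond to $\mu=0$ or $1$.

**Theorem 1.** *Define $\varphi(t)=\sum_h\varphi_ht^{2h}$ and $\tilde\mu$ by*

$$
\begin{array}{lll}
\beta=1:&\varphi(t)=\dfrac{\sinh(t/2)}{\sinh(Nt/2)},&\tilde\mu=\tfrac12+N(\mu-\tfrac12);\\[3mm]
\beta\ne1:&\varphi(t)=\dfrac{\sinh(t/2)}{2\tanh(Nt/4)},&\tilde\mu=\tfrac12 .
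\end{array}
$$

*(a) Let $\Pi=\sum_\gamma\beta(\gamma)\gamma^*$. For $2g-2+n>0$,*

$$
\omega^{\rm eq}_{g,n}=N^{2g-2+n}\sum_{h=0}^{g}\varphi_h\;\Pi^{\otimes n}\Big(\int_\infty^0\Big)^{2h}\omega_{g-h,\,n+2h}.
$$

*Here $\omega$ denotes ordinary TR on the same curve, and the integrals act on the last $2h$ variables.*

*(b) Suppose that $\mu=\frac12$, or that $x$ has poles at $0$ and $\infty$. Then*

$$\psi^{\rm eq}_\mu(z;\hbar/N)=C(\hbar)\,\psi_{\tilde\mu}(z;\hbar),$$

*where $C(\hbar)$ is invertible and independent of $z$. In particular, the two sides satisfy the same quantum curves.*

**Corollary.** *Let $G\subset\mathrm{PGL}_2(\mathbb C)$ be any finite group other than $A_5$, with any $\beta$. Then the stable correlators of eq-TR are finite linear combinations of pullbacks and integrals of the ordinary correlators of the same curve.*

*Proof.* The group is solvable. Take a subnormal series of $\ker\beta$ with cyclic factors. Apply (3) and Theorem 1(a) to the successive quotient curves, all of which are rational. Finally apply Theorem 1(a) to $G/\ker\beta$. ∎

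### 2.4. Arbitrary genus

Call a vector bundle *acyclic* if $H^0=H^1=0$. An acyclic line bundle $L$ has degree $\mathfrak g-1$. It therefore has local identifications $j_L$ with half-forms whose transition functions are constants of modulus one. By the maximum principle, $j_L$ is unique up to constants.

In these terms the Szegő kernel of $L$ is [Fa, Ch. II]

$$S_L(p,q)=\frac{T_L(u(p)-u(q))}{E(p,q)}.$$

Here $u$ is the Abel map, $E$ is the prime form, and $T_L(\xi)=\theta[\alpha](\xi)/\theta[\alpha](0)$ for the real characteristic $\alpha$ of $L$.

Let $\partial_{u_i}$ be differentiation with respect to $f$ in the direction of the germ $u_i$. Put

$$Z_L(f)=T_L(\partial_u)\,Z(f).$$

This is the non-perturbative partition function of Eynard and Mariño [EM], normalized to be $1+O(\hbar)$. The operator $T_L(\partial_u)$ is invertible on polynomials, so $Z_L$ and $Z$ determine each other. On $\mathbb P^1$ they are equal.

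Suppose that the action of $G$ lifts to $L$. For a subgroup $H$ and a character $\chi:H\to\mathbb C^\times$, let $L_\chi$ be the $\chi$-eigensheaf of the direct image of $L$ on $\Sigma/H$. It is an acyclic line bundle.

Let $b\in\Sigma/H$ have ramification index $e$. A local generator of $L_\chi$ at $b$, viewed as a section of $L$, vanishes above $b$ to some order $m\in\{0,\dots,e-1\}$. This order is determined by $\chi$ and by the action of the stabilizer on the fibre of $L$. Let $\nu_\chi$ be the differential on $\Sigma/H$ with at most simple poles, purely imaginary periods, and

$$
\operatorname*{Res}_b\nu_\chi=\frac{2m+1-e}{2e}\qquad\text{for every }b.\tag{4}
$$

Its existence is shown in §4.

**Theorem 2 (trivial character).** *Let $\beta=1$, let $L$ be an acyclic $G$-equivariant line bundle, and let $f$ be an invariant germ. To each representation $\rho$ of $G$ one can attach $Z_\rho\in1+\hbar\mathbb C[[\hbar]]$ so that*

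$$
Z_{\rho\oplus\rho'}=Z_\rho Z_{\rho'},\qquad Z_{\operatorname{Ind}_H^G\chi}=Z^{\Sigma/H}_{L_\chi}\Big(f+\int\nu_\chi\Big)
$$

*for all $H$ and $\chi$. The homology bases of the curves $\Sigma/H$ may be chosen independently. In particular,*

$$Z_L(f)=\prod_{\rho\ \rm irreducible}Z_\rho^{\dim\rho}.$$

*If $G$ is abelian, ordinary TR on $\Sigma$ is a product of shifted copies of eq-TR:*

$$
Z_L(f)=\prod_{\chi}Z^{\Sigma/G}_{L_\chi}\Big(f+\int\nu_\chi\Big).\tag{5}
$$

By Brauer's induction theorem, every $Z_\rho$ is a product of integer powers of ordinary partition functions. Formula (4) is a rule of the kind asked for in [AH]: the residues of $y\,dx$ are shifted by $\hbar(2m+1-e)/2e$. These exponents are familiar from fermions on $\mathbb Z_N$-curves [BR].

The existence of $L$ is a hypothesis, and I do not claim it for every action. In §4 we check it for all involutions, for all free abelian actions, and in some further cases. The next theorem needs no such hypothesis.

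Let $G=\{1,\iota\}$ with $\beta(\iota)=-1$. Pair the fixed points of $\iota$ arbitrarily as $o_1^\pm,\dots,o_k^\pm$, where $k\ge0$. For $\epsilon\in\{\pm\}^k$, let $\nu_\epsilon$ be the differential with purely imaginary periods whose only poles are simple, with residue $\frac12$ at each $o_i^{\epsilon_i}$ and $-\frac12$ at each $o_i^{-\epsilon_i}$. Let $\mathrm{Br}$ be the branch divisor of $\Sigma\to\Sigma/\iota$, and put $u^-=u-\iota^*u$.

**Theorem 3 (sign character).** *There is a line bundle $M$ on $\Sigma$ with norm $K_{\Sigma/\iota}(\mathrm{Br})$ such that all the bundles $L_\epsilon=M(-\sum_io_i^{\epsilon_i})$ are acyclic. For any such $M$, let $c_\epsilon$ be the constants (11), whose sum is $1$. Let $\vartheta$ be the germ at $0$ of $\big(\sum_\epsilon c_\epsilon T_{L_\epsilon}\big)^{1/2}$, with $\vartheta(0)=1$. Then, for every anti-invariant germ $f$,*

$$
\Big(\vartheta(\partial_{u^-})\,Z^\beta(f)\Big)^2=\sum_{\epsilon\in\{\pm\}^k}c_\epsilon\,Z_{L_\epsilon}\Big(f+\int\nu_\epsilon\Big).
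$$

The operator $\vartheta(\partial_{u^-})$ is invertible, so this determines every stable $\omega^{\rm eq}_{g,n}$. Together with §2.2, it expresses eq-TR through ordinary TR on the compact curve $\Sigma/\ker\beta$, for every finite group, character and genus.

## 3. A determinant formula

Our tool is a formula for $Z_L$ as a determinant. It is closely related to the KP integrability proved in [ABDKS1], and is modelled on the Fredholm determinants for isomonodromic tau functions [GL].

Choose small disjoint discs $U_a$ with coordinates $\zeta$ such that $\sigma^*\zeta=-\zeta$ and $\varpi$ is $\pm\zeta^2d\zeta$ or $\pm d\zeta$. When $G$ acts, take $\zeta$ to be a $G$-invariant function on $U=\bigsqcup U_a$. Trivialize half-forms by $\sqrt{d\zeta}$, and write $f|_{U_a}=\sum_kt_{ak}\zeta^k$.

Let $S_0(p,q)=1/(\zeta(p)-\zeta(q))$ when $p,q$ lie in the same disc, and $S_0(p,q)=0$ otherwise. Put $B_0=S_0^2\,d\zeta(p)\,d\zeta(q)$.

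For a kernel $R$ on $U\times U$, put $R^f(p,q)=e^{f(p)}R(p,q)e^{-f(q)}$. If $R-S_0$ is holomorphic, let $[R]$ be the matrix of its Taylor coefficients. The row $(a,m)$ refers to $\zeta(p)^m$ on $U_a$, and the columns refer to $q$ in the same way.

We use three known facts.

**(F1) Local decomposition** [DOSS, CN]. Let $\tau_a(f)$ be the partition function of the single disc $U_a$ with kernel $B_0$. Suppose the recursion is run on $U$ with the kernel $B_0+d_pd_qC$, where $C$ is symmetric and holomorphic with Taylor coefficients $C_{ak,bl}$. Then

$$
Z=e^{\Delta/2}\prod_a\tau_a,\qquad\Delta=\sum_{a,b}\sum_{k,l\ge1}C_{ak,bl}\,\partial_{t_{ak}}\partial_{t_{bl}}.
$$

This is usually stated up to a factor independent of $f$. With our normalization the factor is $1$. Indeed, by the dilaton equation each $\tau_a$ is an eigenfunction of $\hbar\partial_\hbar+\hbar^{-1}\partial_{\int\varpi}$, with eigenvalue in $\mathbb C$. This operator commutes with $\Delta$. Evaluating the resulting equation at $f=0$ shows that the logarithm of the right side at $f=0$ is $\sum_{g\ge2}\hbar^{2g-2}\omega_{g,0}$.

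**(F2) Local integrability** [Ko, EO, DN]. The function $\tau_a$ is the Kontsevich–Witten or Brézin–Gross–Witten tau function. It is a KP tau function in the times $t_{ak}$, with $\tau_a(0)=1$. Hence its Schur coefficients $c_\lambda$ satisfy Giambelli's identity $c_\lambda=\det c_{(m_i|n_j)}$, as do the Schur functions $s_\lambda$ themselves [HB].

On one disc, $[S_0^f]_{mn}=(-1)^ns_{(m|n)}(t)$. Put $(A_a)_{nm}=(-1)^nc_{(m|n)}$ and $A=\bigoplus_aA_a$. The Cauchy–Binet expansion

$$
\det(1+AY)=\sum_{|I|=|I'|}\det A_{I',I}\,\det Y_{I,I'}\tag{6}
$$

then gives

$$
\prod_a\tau_a(f)=\det(1+A[S_0^f]).\tag{7}
$$

We have $A=O(\hbar)$, and $A$ has finitely many nonzero entries modulo each power of $\hbar$. All determinants below are therefore finite at each order.

**(F3) Fay's identity** [Fa, Cor. 2.19]. For points $p_1,\dots,p_m,q_1,\dots,q_m$, put $\ell(h)=\sum_i(h(p_i)-h(q_i))$. Then

$$
\det S_L(p_i,q_j)=T_L(\ell(u))\prod_i\frac1{E(p_i,q_i)}\prod_{i<j}\frac{E(p_i,p_j)E(q_i,q_j)}{E(p_i,q_j)E(q_i,p_j)}.
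$$

Call a configuration in $U$ *balanced* if each disc contains equally many $p$'s and $q$'s. Use the same word for minors. Write $B=B_0+d_pd_qC$ on $U\times U$, and $C(\ell,\ell)=(\ell\otimes\ell)C$. For balanced configurations,

$$
\det S_L^f(p_i,q_j)=\det S_0(p_i,q_j)\;e^{\ell(f)+\frac12C(\ell,\ell)}\;T_L(\ell(u)).\tag{8}
$$

To see this, reorder so that $p_i$ and $q_i$ share a disc, and divide Fay's identity by Cauchy's formula for $\det S_0$. Since $B=d_pd_q\log E$, the factors indexed by $i<j$ have ratio $\exp\int_{q_i}^{p_i}\int_{q_j}^{p_j}(B-B_0)$. The factors indexed by $i$ have ratio $\exp\frac12\int_{q_i}^{p_i}\int_{q_i}^{p_i}(B-B_0)$.

**Proposition 4.** $Z_L(f)=\det(1+A[S_L^f])$.

*Proof.* Let $\mathcal E=T_L(\partial_u)e^{\Delta/2}$. It multiplies $e^{\ell(f)}$ by $T_L(\ell(u))e^{C(\ell,\ell)/2}$, as a power series in the $\zeta(p_i)$ and $\zeta(q_i)$. By (8), for balanced configurations,

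$$\mathcal E\det S_0^f(p_i,q_j)=\det S_L^f(p_i,q_j).$$

For any kernel $R$, expand $\det(R-S_0)(p_i,q_j)$ as a signed sum of minors of $R$ times complementary minors of $S_0$. A minor of $S_0$ vanishes unless it is balanced. So for a balanced configuration only balanced minors of $R$ occur. Therefore

$$\mathcal E\det(S_0^f-S_0)(p_i,q_j)=\det(S_L^f-S_0)(p_i,q_j).$$

Taking Taylor coefficients, $\mathcal E$ sends each balanced minor of $[S_0^f]$ to the same minor of $[S_L^f]$. Since $A$ is block diagonal, only balanced minors occur in (6). Now apply $\mathcal E$ to (7) and use (F1). ∎

The proof works for any block-diagonal $A$ that satisfies (7) and has the finiteness property above.

## 4. Proof of Theorem 2

A *framed bundle* $V$ is an acyclic vector bundle with a trivialization over $U$. For $q\in U$ and a constant vector $v$, acyclicity gives a unique meromorphic section of $V$ whose only pole is at $q$, with polar part $v/(\zeta-\zeta(q))$. Denote it by $S_V(\cdot,q)v$. Define

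$$\mathcal D(V)=\det(1+A[S_V]),$$

where $A$ and $S_0$ are tensored with the identity matrix. Proposition 4 says that a line bundle $L$ with framing $e^fj_L$ has $\mathcal D(L)=Z_L(f)$.

For wave functions we need one more object. The Szegő kernel is globally defined, with $S_V(z,z')\in\operatorname{Hom}(V_{z'},V_z)\otimes K_{z'}$. For distinct $z,z'\notin P$, let $\mathbf c(z')$ be the column of Taylor coefficients of $S_V(\cdot,z')$ at $P$. Let $\mathbf r(z)$ be the row of Taylor coefficients of $S_V(z,\cdot)$. Put

$$
\mathcal K_V(z,z')=S_V(z,z')-\mathbf r(z)\,(1+A[S_V])^{-1}A\,\mathbf c(z').\tag{9}
$$

**Lemma 5.**

1. *$\mathcal D$ and $\mathcal K$ are unchanged by locally constant changes of framing.*
2. *$\mathcal D(V\oplus V')=\mathcal D(V)\mathcal D(V')$ and $\mathcal K_{V\oplus V'}=\mathcal K_V\oplus\mathcal K_{V'}$.*
3. *Let $\pi:\Sigma\to\Sigma'$ be a finite map, unramified over $P'$. Suppose $P=\pi^{-1}P'$ and the local data are pulled back. Frame $\pi_*V$ sheet by sheet. Then $\mathcal D(\pi_*V)=\mathcal D(V)$. Away from the branch points, $\mathcal K_{\pi_*V}(w,w')$ is the block matrix $(\mathcal K_V(z,z'))$ indexed by $z\in\pi^{-1}w$ and $z'\in\pi^{-1}w'$.*

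*Proof.* A locally constant change of framing conjugates $[S_V]$ by a matrix commuting with $A$, and changes $\mathbf r$ and $\mathbf c$ accordingly. This proves 1. Statement 2 is immediate.

For 3, $\pi_*V$ is acyclic because $\pi$ is finite. Its meromorphic sections are those of $V$, and a section is regular at $w$ exactly when it is regular at all preimages of $w$. By uniqueness, $S_{\pi_*V}(w,w')$ is the block matrix $(S_V(z,z'))$. Also $A_a=A_{\pi(a)}$. So the matrices defining the two sides agree after relabelling. ∎

*Proof of Theorem 2.* By uniqueness of $j_L$, each element of $G$ multiplies $j_L$ locally by constants. Their modulus does not depend on the point, and it is one because $G$ is finite. Frame $L$ by $e^fj_L$. Then $G$ preserves the space of sections over $U$ that are locally constant in this framing.

Let $\pi:\Sigma\to\Sigma/G$, and put $V_\rho=\operatorname{Hom}_G(\rho,\pi_*L)$. This is a direct summand of a sum of copies of $\pi_*L$, so it is acyclic. Frame it by a basis of the homomorphisms whose values are locally constant sections. There are $\dim\rho$ of these over each disc, because $G$ acts freely on $P$. Put $Z_\rho=\mathcal D(V_\rho)$. By Lemma 5, it is well defined and multiplicative.

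Let $\pi':\Sigma/H\to\Sigma/G$. Frobenius reciprocity gives $V_{\operatorname{Ind}\chi}\cong\pi'_*L_\chi$, and this isomorphism preserves locally constant sections. By Lemma 5(3),

$$Z_{\operatorname{Ind}\chi}=\mathcal D(L_\chi),$$

where $L_\chi$ carries the framing induced by $e^fj_L$.

It remains to compare this framing with $j_{L_\chi}$. Off the branch points, $j_L/j_{L_\chi}$ is a nowhere-zero multivalued function with multipliers of modulus one. At a branch point take coordinates $w=z^e$. Up to a unit, $j_L$ sends a generator of $L_\chi$ to

$$z^m\sqrt{dz}=\text{const}\cdot w^{(2m+1-e)/2e}\sqrt{dw}.$$

So $d\log(j_L/j_{L_\chi})$ has imaginary periods and the residues (4). It is therefore $\nu_\chi$, and the induced framing is $e^{f+\int\nu_\chi}j_{L_\chi}$. Proposition 4 now gives the formula for $Z_{\operatorname{Ind}\chi}$.

Taking $H=1$ gives the regular representation, and hence the factorization. Taking $H=G$ identifies the factors in (5). No homology basis enters the definition of $\mathcal D$. ∎

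**Existence of $L$.** Let $L'$ be a general line bundle of Euler characteristic zero on $\Sigma/G$.

* For a free abelian action, take $L=\pi^*L'$. For an involution, take $L=\pi^*L'(R)$, where $R$ consists of half the fixed points. In both cases every eigensheaf is a fixed twist of $L'$ with Euler characteristic zero, so it is acyclic.
* For a free action of a group whose irreducible representations have dimension at most two, $\pi^*L'$ again works. This follows from Raynaud's theorem [Ra] that a general degree-zero twist of a semistable rank-two bundle of Euler characteristic zero is acyclic.
* For a cyclic group on $\mathbb P^1$, take $L=\mathcal O(-1)$.

## 5. Proof of Theorem 3

The residue pairing below goes back to Mumford [Mu]. Gluing the fixed points in pairs is suggested by Beauville's admissible covers [Be].

**Step 1: existence of $M$.** Let $\mathfrak g'$ be the genus of $\Sigma/\iota$, so that $\mathfrak g=2\mathfrak g'-1+k$. Each $L_\epsilon$ has degree $\mathfrak g-1$, and its norm is the canonical bundle twisted by $k$ points.

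Suppose $k\ge1$. The line bundles with a given norm form a family of dimension $\mathfrak g'-1+k$. If $L_\epsilon$ is effective, its divisor pushes forward into a fixed linear system of dimension $\mathfrak g'-2+k$. Push-forward of effective divisors is finite-to-one. So for general $M$ no $L_\epsilon$ is effective.

For $k=0$, the general member of the even component of $\mathrm{Nm}^{-1}(K_{\Sigma/\iota})$ has no sections [Mu].

**Step 2: a pairing.** Since $M\otimes\iota^*M$ is the pullback of $\mathrm{Nm}\,M=K_{\Sigma/\iota}(\mathrm{Br})$, two sections $s,s'$ of $M$ define a one-form

$$\langle s,s'\rangle=s\otimes\iota^*s',\qquad\iota^*\langle s,s'\rangle=\langle s',s\rangle .$$

For regular sections it has at most simple poles, located at the fixed points. Trivialize the fibre of $M$ at each fixed point $o$ so that $\operatorname{Res}_o\langle s,s'\rangle=s(o)s'(o)$.

Write $j_\epsilon=j_{L_\epsilon}$, and define $\phi_\epsilon$ by

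$$\langle s,s'\rangle=\phi_\epsilon\;j_\epsilon(s)\;\iota^*j_\epsilon(s').$$

The multivalued function $\phi_\epsilon$ has multipliers of modulus one. It has simple zeros at the $o_i^{\epsilon_i}$, simple poles at the $o_i^{-\epsilon_i}$, and no other zeros or poles. Hence $d\log\phi_\epsilon=2\nu_\epsilon$. In the same way, $d\log(j_{\epsilon'}/j_\epsilon)=\nu_\epsilon-\nu_{\epsilon'}$. Also $\iota^*\nu_\epsilon=\nu_\epsilon$ by uniqueness.

We may therefore choose the constants of integration so that the framing $e^{\int\nu_\epsilon}j_\epsilon$ of $M$ is independent of $\epsilon$, and so that in this framing

$$
\langle s,s'\rangle(p)=s(p)\,s'(\iota p)\,d\zeta\qquad(p\in U).\tag{10}
$$

**Step 3: a skew kernel.** Since $L_\epsilon\subset M$ is acyclic, $H^0(M)$ has dimension $k$. Fix a basis $s_1,\dots,s_k$. For a tuple $\lambda$ of linear functionals $\lambda_i$ on $M_{o_i^+}\oplus M_{o_i^-}$, put $d(\lambda)=\det\lambda_i(s_j)$.

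Let $\lambda_i^+(s)=s(o_i^+)$ and $\lambda_i^-(s)=\pm\sqrt{-1}\,s(o_i^-)$. Write $\lambda^\epsilon=(\lambda_i^{\epsilon_i})_i$ and $\lambda^\circ=(\lambda_i^++\lambda_i^-)_i$. Acyclicity of $L_\epsilon$ gives $d(\lambda^\epsilon)\ne0$. The average of $d(\lambda^\circ)$ over the $2^k$ choices of signs is $d(\lambda^{+\cdots+})$. So we can fix the signs with $d(\lambda^\circ)\ne0$. Put

$$
c_\epsilon=d(\lambda^\epsilon)/d(\lambda^\circ).\tag{11}
$$

By multilinearity, $\sum c_\epsilon=1$. For $k=0$ the determinants are empty and there is a single term.

Whenever $d(\lambda)\neq0$, let $S_\lambda(\cdot,q)$ be the unique meromorphic section of $M$ that is annihilated by all $\lambda_i$ and whose only polar part is $1/(\zeta-\zeta(q))$ at $q$. Then $S_{\lambda^\epsilon}=S_{L_\epsilon}^{\int\nu_\epsilon}$. Fix one of these kernels and call it $\widetilde S$. The Schur complement formula gives

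$$
d(\lambda)\det S_\lambda(p_a,q_b)=\det\begin{pmatrix}\lambda_i(s_j)&\lambda_i(\widetilde S(\cdot,q_b))\\ s_j(p_a)&\widetilde S(p_a,q_b)\end{pmatrix}.
$$

The right side is multilinear in the $\lambda_i$. So for $S=S_{\lambda^\circ}$,

$$
\det S^f(p_a,q_b)=\sum_\epsilon c_\epsilon\det S_{L_\epsilon}^{f+\int\nu_\epsilon}(p_a,q_b).\tag{12}
$$

This holds for minors of all sizes, including zero. By expansion in complementary minors, it persists after $S_0$ is subtracted from every kernel. Then (6) and Proposition 4 give

$$
\det(1+A[S^f])=\sum_\epsilon c_\epsilon Z_{L_\epsilon}\Big(f+\int\nu_\epsilon\Big).\tag{13}
$$

Apply the residue theorem to $\langle S(\cdot,q),S(\cdot,q')\rangle$. The residues at $o_i^+$ and $o_i^-$ cancel, by the choice of $\lambda^\circ$. By (10), the two remaining residues give $S(\iota q,q')+S(\iota q',q)=0$. Hence, for $\iota^*f=-f$, the kernel

$$Q_f(v,v')=S^f(v,\iota v')$$

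is skew-symmetric. So are $Q^0_f(v,v')=S_0^f(v,\iota v')$ and $Q^0=Q^0_{f=0}$.

**Step 4: Pfaffians.** Write $P=P_+\sqcup\iota P_+$. Changing the sign of $\varpi$ multiplies $\omega_{g,n}$ by $(-1)^n$, so $\tau_{\iota a}(t)=\tau_a(-t)$. Since $[S_0^{-f}]=-[S_0^f]^T$, we may take $A_{\iota a}=-A_a^T$ in (7).

Let $J$ be the matrix exchanging the indices $(a,m)$ and $(\iota a,m)$. Then $X=JA$ is skew. For skew $Y$, the minor summation formula [IW] gives

$$
\det(1+XY)=\mathcal P(Y)^2,\qquad\mathcal P(Y)=\sum_{|I|\ \rm even}(-1)^{|I|/2}\operatorname{Pf}X_I\operatorname{Pf}Y_I .
$$

The Taylor matrices of $Q_f-Q^0$ and $Q^0_f-Q^0$ are the skew matrices $Y=[S^f]J$ and $Y^0=[S_0^f]J$. We obtain

$$
\det(1+A[S^f])=\mathcal P(Y)^2,\qquad\prod_{a\in P_+}\tau_a(f)=\mathcal P(Y^0).\tag{14}
$$

For the second equality, both sides are $1+O(\hbar)$, and their squares agree by (7).

On the discs around $P_+$, the kernel $B^\beta$ is $B_0+d_pd_qC^-$, where $C^-(p,q)=C(p,q)-C(\iota p,q)$. Here we choose $C$ to be $\iota$-invariant. Let $\Delta^-$ be the corresponding operator in (F1), and put $\mathcal E^-=\vartheta(\partial_{u^-})e^{\Delta^-/2}$. Then

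$$\vartheta(\partial_{u^-})Z^\beta=\mathcal E^-\mathcal P(Y^0).$$

By (13) and (14), it remains to prove that $\mathcal E^-\mathcal P(Y^0)=\mathcal P(Y)$.

**Step 5: the Pfaffian identity.** Take $p_i,q_i$ in a common disc around a point of $P_+$, for $i=1,\dots,m$. Define $\ell$ as in (F3), and put

$$(v_1,\dots,v_{2m})=(p_1,\iota q_1,\dots,p_m,\iota q_m).$$

Apply (12) and (8) with rows $v_i$ and columns $\iota v_j$. This configuration is balanced, and its functional is $\tilde\ell(h)=\ell(h-\iota^*h)$. We have

$$
\tilde\ell(f)=2\ell(f),\quad\tilde\ell\big(\textstyle\int\nu_\epsilon\big)=0,\quad\tilde\ell(u)=\ell(u^-),\quad\tfrac12C(\tilde\ell,\tilde\ell)=C^-(\ell,\ell).
$$

Therefore

$$\det Q_f(v_i,v_j)=\det Q^0(v_i,v_j)\;e^{2\ell(f)+C^-(\ell,\ell)}\;\vartheta(\ell(u^-))^2 .$$

Take square roots for points near the centres of the discs. The sign is fixed by the iterated residue at $p_i=q_i$, and we get

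$$
\operatorname{Pf}Q_f(v_i,v_j)=\operatorname{Pf}Q^0(v_i,v_j)\;e^{\ell(f)+\frac12C^-(\ell,\ell)}\;\vartheta(\ell(u^-))=\mathcal E^-\operatorname{Pf}Q^0_f(v_i,v_j).
$$

Call a tuple of points, or a set of indices, *paired* if it has equally many members over $a$ and $\iota a$ for every $a$. By antisymmetry, $\operatorname{Pf}Q_f=\mathcal E^-\operatorname{Pf}Q_f^0$ holds for all paired tuples.

Now argue as in Proposition 4. Expand $\operatorname{Pf}(Q_f-Q^0)$ and $\operatorname{Pf}(Q^0_f-Q^0)$ in complementary sub-Pfaffians. A sub-Pfaffian of $Q^0$ vanishes unless it is paired. Taking Taylor coefficients gives

$$\mathcal E^-\operatorname{Pf}Y^0_I=\operatorname{Pf}Y_I\qquad\text{for paired }I.$$

Finally, $\operatorname{Pf}X_I=0$ unless $I$ is paired. So $\mathcal E^-\mathcal P(Y^0)=\mathcal P(Y)$. ∎

## 6. Proof of Theorem 1

Let $\partial$ be differentiation with respect to $f$ in the direction $\log z$. By (2), pairing a variable of a stable correlator with $\log z$ is the same as integrating it from $\infty$ to $0$.

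### Correlators

Let $\beta=1$ and $w=z^N$. Take $L=K^{1/2}$, with $G$ acting on sections by $h(z)\sqrt{dz}\mapsto h(\gamma z)\sqrt{dz}$. Its eigensheaves $L_m$, for $0\le m<N$, consist of the sections $z^mh(w)\sqrt{dz}$. By (4),

$$\int\nu_m=\frac{2m+1-N}{2N}\log w=\Big(m-\frac{N-1}2\Big)\log z .$$

Thus (5) reads

$$
\log Z(f)=\sum_{m=0}^{N-1}e^{(m-\frac{N-1}2)\partial}\log Z^\beta(f)=\frac{\sinh(N\partial/2)}{\sinh(\partial/2)}\log Z^\beta(f).\tag{15}
$$

Inverting the operator gives $\log Z^\beta=\varphi(\partial)\log Z$ on invariant germs.

Next let $N=2$ and $\beta\neq1$. Since $\iota$ preserves $B$ and negates $\varpi$,

$$
Z(h)=Z(-\iota^*h)\qquad\text{for every germ }h.\tag{16}
$$

In Theorem 3 we have $k=1$, $\vartheta=1$ and $\nu_\pm=\pm dz/2z$. The two terms on the right involve the same value of $Z$, by (16). Hence

$$
Z^\beta(f)^2=Z(f\pm\tfrac12\log z),\qquad\log Z^\beta=\tfrac12\cosh(\partial/2)\log Z\tag{17}
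$$

on anti-invariant germs.

For $N=2r$ and $\beta\ne1$, apply (15) to $\ker\beta=\mathbb Z_r$, and then (17) on the quotient with coordinate $z^r$. This gives

$$\log Z^\beta=\frac{\cosh(r\partial/2)}2\cdot\frac{\sinh(\partial/2)}{\sinh(r\partial/2)}\,\log Z=\varphi(\partial)\log Z.$$

In either case, take the part of degree $n$ in $f$ of the coefficient of $\hbar^{2g-2+n}$. Polarize it, and evaluate on the germs $\int B^\beta(\cdot,p_i)$. By (2), the left side gives $\omega^\beta_{g,n}$. On the right side each such germ applies $\Pi$ in the variable $p_i$. This proves (a).

### Wave functions

For a degree-zero divisor $D=\sum d_i[z_i]$ with complex coefficients, supported off $P$, put

$$f_D(p)=\sum_{z_i\ne\infty}d_i\log(z_i-p).$$

By (2), pairing with $f_D$ is integration over $D$. So the stable part of $\psi_\mu$ is $Z(f_{D_\mu})$, up to a constant. The stable part of $\psi^{\rm eq}_\mu(z;\hbar/N)$ is likewise $Z^\beta\big(\sum_\gamma\beta(\gamma)f_{\gamma D_\mu}\big)$.

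Let $\mathcal K_f$ be the kernel (9) of $L=K^{1/2}$ with framing $e^fj_L$, written as a scalar in the coordinate $z$. For $D=\sum_{i=1}^n([z_i]-[z_i'])$, we claim that

$$
\det\Big(\frac1{z_i-z_j'}\Big)\,\frac{Z(f+f_D)}{Z(f)}=\det\mathcal K_f(z_i,z_j').\tag{18}
$$

Let $W$ be the Cauchy matrix on the left. Cauchy's formula in size $n+1$, written as a Schur complement, gives

$$[S_L^{f+f_D}]=[S_L^f]-\sum_{i,j}\mathbf c(z_j')\,(W^{-1})_{ji}\,\mathbf r(z_i).$$

Proposition 4 and the determinant formula for a finite-rank perturbation now give (18).

*Trivial character.* Apply Lemma 5 to $\pi_*L=\bigoplus L_m$. Identify $L_m$ with half-forms on the quotient by $z^mh(w)\sqrt{dz}\leftrightarrow h(w)\sqrt{dw}$. The change of basis from eigensheaves to sheets is the Vandermonde matrix $(z^m)$, with inverse $(z^{-m}/N)$. Since $dw'=Nz'^{N-1}dz'$, for invariant $f$ we get

$$\mathcal K_f(z,z')=\sum_{m=0}^{N-1}z^mz'^{\,N-1-m}\,\mathcal K^{\Sigma/G}_{f+\int\nu_m}(z^N,z'^N).$$

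Multiply by $z-z'$, use (18) with $n=1$, and let $z'\to\infty$. Only $m=0$ survives, so

$$\frac{Z(f+f_{[z]-[\infty]})}{Z(f)}=\frac{Z^{\Sigma/G}(f+\int\nu_0+f_{[z^N]-[\infty]})}{Z^{\Sigma/G}(f+\int\nu_0)}.$$

Take for $f$ the germ $-\tilde\mu\log z$. Then $f+\int\nu_0=-\mu\log w$. By (3), the two numerators are the stable parts in (b), and the denominators are constants.

*Sign character.* The previous case with $\mu=\frac12$, applied to $\ker\beta$, reduces us to $N=2$. Abbreviate $Z(f_D)$ to $Z(D)$, and put $\delta=\frac12([0]-[\infty])$ and $F=[z]-[-z]$.

Use (18) with $f=f_{-\delta}$, $(z_1,z_2)=(z,0)$, $z_1'=-z$, and $z_2'\to\infty$. It gives

$$Z(F+\delta)Z(-\delta)+Z(F-\delta)Z(\delta)=2\,Z(D_{1/2})\,Z(-\iota D_{1/2}).$$

By (16) and (17), this becomes

$$Z(D_{1/2})^2=Z(\delta)\,Z(F+\delta)=Z^\beta(0)^2\,Z^\beta(f_F)^2.$$

All these series are $1+O(\hbar)$, so $Z(D_{1/2})=Z^\beta(0)Z^\beta(f_F)$. Since $F=D_\mu-\iota D_\mu$ for every $\mu$, the stable parts agree up to a constant.

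*Unstable terms.* The $(0,1)$ terms are both $\exp(\hbar^{-1}\int^zy\,dx)$. Put $\kappa=\sum_\gamma\beta(\gamma)$, so that $\tilde\mu=\frac12+\kappa(\mu-\frac12)$. The difference

$$B^\beta-B=\sum_{\gamma\ne1}\beta(\gamma)\,d_1d_2\log(\gamma z_1-z_2)$$

contributes the factor $z^{(\kappa-1)(1/2-\mu)}$. For $\mu=\frac12$ this is $1$, and $\tilde\mu=\mu$. If $x$ has poles at $0$ and $\infty$, the $(0,2)$ term of $\psi_\mu$ is $z^{-\mu}x'(z)^{-1/2}$. Its product with the factor above is $z^{-\tilde\mu}x'(z)^{-1/2}$, as required. ∎

## 7. Examples

**A check against [AH].** Take $x=z+1/z$, $y=z^2-z^{-2}$ and $\iota z=-z$, so that $\beta\neq1$. Ordinary TR gives

$$\omega_{1,1}=\frac{(z^2+1)(z^4-6z^2+1)}{32(z^2-1)^4}\,dz,\qquad\Big(\int_\infty^0\Big)^2\omega_{0,3}=-\frac{z^2+1}{4(z^2-1)^2}\,dz .$$

Here $\varphi=\frac12+\frac{t^2}{16}+\cdots$, and $\Pi$ doubles both forms. Theorem 1(a) gives

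$$\omega^{\rm eq}_{1,1}=2\omega_{1,1}+\frac14\Big(\int_\infty^0\Big)^2\omega_{0,3}=-\frac{z^2(z^2+1)}{4(z^2-1)^4}\,dz,$$

which is the value computed in [AH].

**A curve with no hyperelliptic involution.** The spin Hurwitz curve $x=\log z-z^{2s}$, $y=z$ of [GKL, AS] has the sign character for $z\mapsto-z$. Theorem 1 applies with $\varphi=\frac12\cosh(t/2)$, and gives all its equivariant correlators from the ordinary ones.

**The isogeny proposed in [AH].** On $y^2=x^4+ax^2+b$, the involution $(x,y)\mapsto(-x,-y)$ is free and has $\beta=1$. Write the curve as $\mathbb C/(\mathbb Z+\tau\mathbb Z)$, with the involution $u\mapsto u+\frac12$. The quotient has Abel map $2u$ and modulus $2\tau$.

Let $L$ have real characteristic $(0,v)$. Comparing multipliers shows that its eigensheaves have characteristics $(\pm\frac14,v)$, and $\nu_\chi=0$. Rearranging the theta series gives

$$\theta[\tfrac14,v](0|2\tau)\,\theta[-\tfrac14,v](0|2\tau)=\theta[0,v](0|\tau)\sum_{k\in\mathbb Z+1/4}e^{4\pi i\tau k^2}.$$

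Clear denominators in (5) and take the constant Fourier coefficient in $v$. For invariant $f$, this gives an identity between perturbative partition functions:

$$
Z(f)=\frac{\sum_{k\in\mathbb Z+1/4}e^{4\pi i\tau k^2}\,Z^\beta(f+4\pi iku)\,Z^\beta(f-4\pi iku)}{\sum_{k\in\mathbb Z+1/4}e^{4\pi i\tau k^2}} .
$$
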